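\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[margin=2.9cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}

\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Conj}[Th]{Conjecture}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Ex}[Th]{Example}

\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Prin}{\operatorname{Prin}}

\begin{document}

\title[The rotor-routing and Bernardi torsors disagree]{A short proof that the rotor-routing and Bernardi torsors disagree for non-planar ribbon graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ding, and independently Shokrieh and Wright, proved the conjecture of Baker and Wang that the rotor-routing and Bernardi torsors of a simple non-planar ribbon graph differ at some vertex. We give a short proof. If the torsors agree at two vertices of a cycle, then the edges on its left and the edges on its right define linearly equivalent divisors, and this fails for a suitably chosen shortest nonseparating cycle.
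\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is a conjecture of Baker and Wang \cite{BW}.

\begin{Conj}
For a connected ribbon graph $G$ with no loops and no multiple edges, planarity is equivalent to the equality of the Bernardi torsor $b_v$ and the rotor-routing torsor $r_v$ at every vertex $v$.
\end{Conj}

Baker and Wang showed that planarity implies the equality. The converse is due to Ding \cite{D} and, independently, to Shokrieh and Wright \cite{ShW}. We give a simpler proof of the converse, in a slightly stronger form.

\begin{Th}\label{main}
If a connected ribbon graph $G$ with no loops and no multiple edges is non-planar, then $b_v\neq r_v$ for some vertex $v$. In fact, $G$ has a cycle on which $b_v\neq r_v$ at every vertex, with at most one exception.
\end{Th}

Here is the context. The Picard group $\Pic^0(G)$ has as many elements as $G$ has spanning trees, and a \emph{torsor} structure on the spanning trees is a simply transitive action of this group. A ribbon structure and a basepoint $v$ determine two such actions. Holroyd \textit{et al.} \cite{H} constructed $r_v$, and Baker and Wang \cite{BW} constructed $b_v$ from a bijection of Bernardi \cite{Be}. Each is independent of $v$ exactly when $G$ is planar. This was proved for $r_v$ by Chan, Church and Grochow \cite{CCG} (see also T\'othm\'er\'esz \cite{T2}) and for $b_v$ in \cite{BW}.

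Both earlier proofs of the conjecture distinguish two kinds of non-planar ribbon graph, and for each kind they construct a spanning tree and follow the two processes on it. Ding's two kinds, types A and B, come with decompositions at a vertex. Shokrieh and Wright distinguish according to whether some path joins the two sides of a cycle at distinct vertices; they also cover certain graphs with multiple edges, which we do not.

Our proof has a single case, does not decompose the graph, and never determines the tree that rotor-routing produces. To a directed cycle $C$ we attach two divisors $L_C$ and $R_C$, which record the edges leaving $C$ on the left and on the right. A telescoping sum shows that $L_C\sim R_C$ whenever the torsors agree at two vertices of $C$. An extremal choice of $C$ gives $L_C\not\sim R_C$.

Several ingredients are borrowed. Lemmas~\ref{shift} and~\ref{flow} are versions of results in \cite{BW}, and we reprove them. The rotor sum in Section~\ref{Proof} is a form of T\'othm\'er\'esz's linear equivalence of chip-and-rotor configurations \cite{T1}. Nonseparating cycles were used to detect dependence on the basepoint in \cite{CCG,BW}. Exchanging paths to shorten a cycle is a classical device \cite{Tho}, and exchanging them to narrow an angle occurs in \cite{CCG,D,ShW}. Finally, a special case of the divisor $2L_C\sim L_C-R_C$ appears in Ding's treatment of type B. Our contribution is to show that this divisor is an obstruction for every cycle, and that it suffices on its own.

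Section~\ref{Background} recalls the definitions. Section~\ref{Technical} finds the cycle, and Section~\ref{Proof} carries out the telescoping sum.

\section{Background}\label{Background}

Graphs are finite, connected and loopless, and have at least one edge. A \emph{dart} $h$ is an oriented edge, with tail $h^-$, head $h^+$ and reverse $\bar h$. We write $h\in T$ if the edge of $h$ lies in the subgraph $T$. A \emph{ribbon structure} is a cyclic order on the darts leaving each vertex, and $\sigma h$ denotes the successor of $h$. It determines a cellular embedding of $G$ in a closed oriented surface $\Sigma$, and $G$ is \emph{planar} if $\Sigma$ is a sphere.

A \emph{divisor} is an integer combination of the symbols $(v)$, $v\in V(G)$, and its degree is the sum of its coefficients. Put $\partial h=(h^+)-(h^-)$. The divisors
\[
\sum_{h^-=v}\partial h\qquad (v\in V(G))
\]
generate the group $\Prin(G)$ of \emph{principal} divisors. We write $[D]$ for the class of $D$ modulo $\Prin(G)$, and $D\sim D'$ if $[D]=[D']$. The classes of degree $0$ form $\Pic^0(G)$.

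To define the \emph{rotor-routing torsor} $r_y$, take a spanning tree $T$. At each vertex $v\ne y$ place a \emph{rotor} $T_y(v)$, the first dart of the path in $T$ from $v$ to $y$. Put a chip at a vertex $x$. Until the chip reaches $y$, replace the rotor $k$ at its position by $\sigma k$ and move the chip along $\sigma k$. By \cite{H}, the process stops, the final rotors are the darts $T'_y(v)$ of a spanning tree $T'$, and the rule $[(x)-(y)]\cdot T=T'$ extends to a simply transitive action $r_y$ of $\Pic^0(G)$.

To define the \emph{Bernardi torsor} $b_y$, take a spanning tree $T$ and put $\tau k=\sigma\bar k$ for $k\in T$ and $\tau k=\sigma k$ for $k\notin T$. The permutation $\tau$ describes the tour around $T$, and it has a single orbit \cite{Be}. Given a dart $h$, list all darts in the order $h,\tau h,\tau^2h,\dots$. For each edge outside $T$ take the tail of its earlier dart, and let the divisor $\beta_h(T)$ be the sum of these tails. By \cite{BW}, the rule
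\[
[D]\cdot T=T'\iff \beta_h(T')\sim\beta_h(T)+D,
\]
where $h$ is any dart leaving $y$, defines a simply transitive action $b_y$ that does not depend on $h$.

The second part of the next lemma comes from the proof of \cite[Theorem 4.1]{BW}.

\begin{Lemma}\label{shift}
Let $T$ be a spanning tree and $h$ a dart.
\begin{enumerate}
\item If $h\in T$, then $\beta_{\sigma\bar h}(T)=\beta_h(T)$.
\item In all cases, $\beta_{\sigma h}(T)\sim\beta_h(T)+\partial h$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Starting at $\tau k$ instead of $k$ moves $k$ from the front of the list to the back. So $\beta_{\tau k}(T)-\beta_k(T)$ is $0$ if $k\in T$ and is $\partial k$ otherwise. This gives (1), and also (2) when $h\notin T$.

If $h\in T$, let $W$ be the vertex set of the component of $T-h$ containing $h^+$. The tour enters $W$ only along $h$ and leaves it only along $\bar h$. Hence the darts listed strictly between $h$ and $\tau\bar h=\sigma h$ are those with tail in $W$. Among them, the darts of $T$ other than $\bar h$ occur in opposite pairs. Therefore
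\[
\beta_{\sigma h}(T)-\beta_h(T)=\sum_{k^-\in W,\ k\notin T}\partial k=\sum_{k^-\in W}\partial k-\partial\bar h\sim\partial h.\qedhere
\]
\end{proof}

For $f\colon V(G)\to\mathbb Z$ put $df(h)=f(h^+)-f(h^-)$. The following is a variant of \cite[Lemma 5.3]{BW}.

\begin{Lemma}\label{flow}
Let $B$ be a set of darts, at most one from each edge, with $\sum_{h\in B}\partial h\sim0$. Then there is a function $f\colon V(G)\to\mathbb Z$ such that
\begin{enumerate}
\item $df\geq0$ on $B$, and $df=0$ on every edge with no dart in $B$;
\item at each vertex, as many darts of $B_0=\{h\in B: df(h)=0\}$ enter as leave.
\end{enumerate}
\end{Lemma}

\begin{proof}
Extend $B$ to a set $O$ with exactly one dart from each edge, and let $\chi$ be the indicator function of $B$. Every principal divisor has the form $\sum_{h\in O}df(h)\,\partial h$, so for some $f$ we have
\begin{equation}\label{circ}
\sum_{h\in O}\bigl(\chi(h)-df(h)\bigr)\,\partial h=0.
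\end{equation}
Applying the linear map $(v)\mapsto f(v)$ gives $\sum_{h\in O}(\chi(h)-df(h))\,df(h)=0$. No term is positive, since $\chi(h)\in\{0,1\}$ and $df(h)\in\mathbb Z$. Thus every term vanishes, that is, $df(h)\in\{0,\chi(h)\}$ on $O$. This proves (1). It also shows that $\chi-df$ is the indicator function of $B_0$ on $O$, so \eqref{circ} is (2).
\end{proof}

\section{Technical lemmas: an extremal cycle}\label{Technical}

\begin{Def}
Let $C$ be a directed cycle. At a vertex of $C$, let $a$ be the outgoing dart of $C$ and $b$ the reverse of the incoming dart. The darts strictly after $a$ and before $b$ in the cyclic order are \emph{left} darts, and those strictly after $b$ and before $a$ are \emph{right} darts. Summing over all vertices of $C$, put
\[
L_C=\sum_{h\text{ left}}\partial h,\qquad R_C=\sum_{h\text{ right}}\partial h.
\]
As in \cite{CCG}, a \emph{witness} for $C$ is a path that meets $C$ exactly in its two ends, which may coincide, and that leaves one end by a left dart and the other end by a right dart.
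\end{Def}

The darts of $C$ cancel against their reverses, so $L_C+R_C$ is the sum of $\partial h$ over all darts with tail on $C$. Hence
\begin{equation}\label{LR}
L_C+R_C\sim0.
\end{equation}

We use two standard facts about witnesses.

\begin{Lemma}\label{witness}
\begin{enumerate}
\item If $G$ is non-planar, then some cycle has a witness.
\item If a witness $Q$ for $C$ has distinct ends, then each of the two arcs of $C$ between these ends is a witness for the cycle formed by $Q$ and the other arc.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The cycles of $G$ generate $H_1(\Sigma;\mathbb Z)$, and $\Sigma$ has positive genus, so two directed cycles $C,C'$ have nonzero intersection number. Push $C$ slightly to its left. This shows that, up to sign, the intersection number counts the left darts on $C'$ minus the reversed left darts on $C'$. Cut $C'$ at the vertices it shares with $C$. A piece that is not a witness contributes $0$ to the count, so some piece is a witness.

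(2) By the definition of left and right, $Q$ is a witness exactly when $Q$ and the two arcs occur in the same cyclic order at both ends. This condition is symmetric in the three paths.
\end{proof}

\begin{Prop}\label{cycle}
A non-planar ribbon graph with no loops and no multiple edges has a directed cycle $C$ with $L_C\not\sim R_C$.
\end{Prop}

\begin{proof}
Consider the pairs $(C,x)$ in which $C$ is a directed cycle and $x$ is an end of a witness for $C$. Such pairs exist by Lemma~\ref{witness}(1). Choose one with $C$ as short as possible and, subject to this, with as few left darts at $x$ as possible. Let $P$ be a witness with an end at $x$.

No chord of $C$ is a witness. Indeed, a chord forms a shorter cycle with either arc between its ends, since $G$ has no multiple edges, and Lemma~\ref{witness}(2) would give that cycle a witness. So the two darts of any chord are both left or both right, and they cancel in $L_C-R_C$. Orient each edge having exactly one end on $C$ away from $C$ if it is on the left, and towards $C$ if it is on the right. The resulting set $B$ of darts satisfies
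\[
\sum_{h\in B}\partial h=L_C-R_C.
\]

Suppose that $L_C\sim R_C$, and take $f$ and $B_0$ from Lemma~\ref{flow}. Then $f$ is constant on $C$. Traverse $P$ from its left end to its right end. As $P$ is not a chord, its first and last darts lie in $B$, and its other edges have no dart in $B$. So $f$ never decreases along $P$. Since $f$ takes the same value at both ends, the first and last darts of $P$ lie in $B_0$.

In particular, a dart of $B_0$ is incident to $x$. By Lemma~\ref{flow}(2), $B_0$ contains a dart $q$ from $x$ to some vertex $y$, and then a dart from $y$ to some vertex $x'$. By the definition of $B$, the path $Q=(x,y,x')$ is a witness for $C$, and $q$ is a left dart. Also $x'\ne x$, because $G$ has no multiple edges.

The cycle $C$ has at least three edges, so one of its arcs between $x$ and $x'$ has at least two. Replace that arc by $Q$, keeping the direction of the other arc. The new cycle $C'$ is no longer than $C$, and by Lemma~\ref{witness}(2) it has a witness with an end at $x$. Its left darts at $x$ are either the left darts of $C$ before $q$ or those after $q$, so there are fewer of them. This contradicts the choice of $(C,x)$.
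\end{proof}

\section{Proof of the main result}\label{Proof}

We first assign a class $p(h)\in\Pic^0(G)$ to every dart. At each vertex, list the darts leaving it in cyclic order as $k_1,\dots,k_d$, and put $p(k_j)=[\partial k_1+\dots+\partial k_j]$. Since $p(k_d)=0$, every dart $h$ satisfies
\begin{equation}\label{pot}
p(\sigma h)=p(h)+[\partial(\sigma h)].
\end{equation}
For a vertex $y$ and a spanning tree $T$, define the divisor class
\[
\Phi_y(T)=[\beta_{\sigma h}(T)]-p(h)+\sum_{v\neq y}p\bigl(T_y(v)\bigr),
\]
where $h$ is any dart leaving $y$. Replacing $h$ by $\sigma h$ adds $[\partial(\sigma h)]$ to both $[\beta_{\sigma h}(T)]$ and $p(h)$, by Lemma~\ref{shift}(2) and \eqref{pot}. So the choice of $h$ does not matter.

\begin{Lemma}\label{Phi}
\begin{enumerate}
\item If $b_y=r_y$, then $\Phi_y(T)$ does not depend on $T$.
\item If $h\in T$, then $\Phi_{h^+}(T)-\Phi_{h^-}(T)=2p(h)-2p(\bar h)-[\partial h]$.
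\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Let $[(x)-(y)]$ send $T$ to $T'$ under $r_y$. By \eqref{pot}, a step of rotor-routing that moves the chip from $w$ to $w'$ adds $[(w')-(w)]$ to the sum of $p$ over the rotors. The whole process therefore adds $[(y)-(x)]$. If $b_y=r_y$, then passing from $T$ to $T'$ adds $[(x)-(y)]$ to the Bernardi term. Thus $\Phi_y(T')=\Phi_y(T)$. The classes $[(x)-(y)]$ generate $\Pic^0(G)$, which acts transitively, so $\Phi_y$ is constant.

(2) Moving the basepoint from $h^-$ to $h^+$ replaces the rotor $\bar h$ by $h$ and changes no other rotor. Use the dart $\bar h$ to compute $\Phi_{h^+}(T)$ and the dart $h$ to compute $\Phi_{h^-}(T)$. Their difference is
\[
[\beta_{\sigma\bar h}(T)-\beta_{\sigma h}(T)]+2p(h)-2p(\bar h),
\]
and the first term is $-[\partial h]$ by Lemma~\ref{shift}.
\end{proof}

\begin{Prop}\label{agree}
If $b_u=r_u$ and $b_v=r_v$ for two distinct vertices $u,v$ of a directed cycle $C$, then $L_C\sim R_C$.
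\end{Prop}

\begin{proof}
Let $h_1,\dots,h_n$ be the darts of $C$ in order, with $h_{n+1}=h_1$. Extend the arc from $u$ to $v$ to a spanning tree $T$, and the arc from $v$ to $u$ to a spanning tree $T'$. Apply Lemma~\ref{Phi}(1), and then sum Lemma~\ref{Phi}(2) along each arc. As $\sum_i\partial h_i=0$, we get
\[
0=\bigl(\Phi_v(T)-\Phi_u(T)\bigr)+\bigl(\Phi_u(T')-\Phi_v(T')\bigr)=2\sum_{i=1}^n\bigl(p(h_{i+1})-p(\bar h_i)\bigr).
\]
By \eqref{pot}, $p(h_{i+1})-p(\bar h_i)$ is $[\partial h_{i+1}]$ plus the sum of $[\partial k]$ over the right darts $k$ at the vertex $h_i^+$. Hence $2R_C\sim0$, and \eqref{LR} gives $L_C\sim R_C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take the cycle $C$ of Proposition~\ref{cycle}. By Proposition~\ref{agree}, the torsors agree at no more than one vertex of $C$.
\end{proof}

\begin{Ex}
Following \cite{D}, let $G$ consist of two triangles $ca_1a_2$ and $cf_1f_2$, with cyclic order $(ca_1,cf_2,ca_2,cf_1)$ at $c$. For $C=(c,a_1,a_2)$, the divisor $L_C-R_C=(f_2)-(f_1)$ has order $3$ in $\Pic^0(G)$. With basepoint $c$, both processes run independently in the two planar triangles, so $b_c=r_c$. By Proposition~\ref{agree}, the torsors disagree at $a_1$ and at $a_2$. Both cycles of $G$ pass through $c$, so the exception in Theorem~\ref{main} cannot be removed.
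\end{Ex}

\begin{Rem}
The absence of multiple edges is used only in Proposition~\ref{cycle}. Some such hypothesis is necessary: as noted in \cite{D}, if the triangles above are replaced by cycles of length two, the graph is still non-planar but the torsors agree at every vertex.
\end{Rem}

\end{document}
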